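\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[subsection]{Remarks}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\wh}{\widehat}

\begin{document}

\title[A short proof of conjugacy in fgc EALAs]{A short proof of conjugacy of Cartan subalgebras in fgc extended affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The root system of an extended affine Lie algebra is defined by means of a Cartan subalgebra. For algebras whose centreless core is finitely generated over its centroid, Chernousov, Neher, Pianzola and Yahorau showed that any two such subalgebras are conjugate. Their proof starts from a conjugacy theorem for loop reductive group schemes and lifts it by Galois descent.

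We give a short direct proof, valid over every field of characteristic $0$. After completion, the centreless core becomes a finite-dimensional semisimple Lie algebra over a field of Hahn series. The classical conjugacy of maximal split tori over that field yields an automorphism of the completed algebra, and one homogeneous component of it on each root space gives the conjugating automorphism.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Chevalley, the split Cartan subalgebras of a finite-dimensional split simple Lie algebra in characteristic $0$ form a single conjugacy class. This is why the root system depends on the algebra alone. Peterson and Kac \cite{PK} proved the corresponding statement for symmetrizable Kac-Moody algebras, in particular for the affine ones.

The split simple and the affine algebras are the extended affine Lie algebras (EALAs) of nullity $0$ and $1$. An EALA $(E,H)$ of any nullity comes with a Cartan subalgebra $H$ and with an ideal $E_c$, its core. The quotient $L$ of $E_c$ by its centre is the centreless core. One calls $(E,H)$ \emph{fgc} when $L$ is a finitely generated module over its centroid $R$. We prove the following.

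\begin{theorem}[Theorem \ref{main-res}]\label{main}
Let $(E,H)$ be an fgc EALA over a field $k$ of characteristic $0$. If $(E,H')$ is any other EALA structure on the Lie algebra $E$, then some $k$-linear automorphism of $E$ maps $H$ onto $H'$.
\end{theorem}

For algebraically closed $k$ this is the main theorem of Chernousov, Neher, Pianzola and Yahorau \cite[Th.~7.6]{CNPY}. Their proof, the only earlier one we know of, has three stages. Conjugacy in $L$ is taken from Chernousov, Gille and Pianzola \cite{CGP}, where it rests on Bruhat-Tits theory and the classification of loop torsors. Next, every $R$-linear automorphism of $L$ is lifted to $E$, using the multiloop realization of $L$, Neher's construction of EALAs and Galois descent. A last correction handles Cartan subalgebras with the same image in $L$. The non-fgc case was later settled along the same general plan in \cite{CNP1,CNP2}.

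Our proof needs none of these three stages. We order $H^*$ and complete $E$, $L$ and $R$ by allowing infinite sums with well-ordered support. Then $K=\wh R$ is a field and $\wh L$ is a finite-dimensional semisimple Lie algebra over $K$. Conjugacy in $\wh L$ is classical. It is achieved by a product of exponentials, which lifts at once to an automorphism $\varphi$ of $\wh E$. In general $\varphi$ neither preserves $E$ nor maps $H'$ to $H$, and we do not try to arrange this. Instead we show that, modulo the centre of the core, the elements of $\varphi(H')$ have no terms of negative degree. It follows that keeping just one homogeneous component of $\varphi(y)$, for each root vector $y$ of $H'$, defines an automorphism of $E$ that takes $H'$ to $H$.

The outside results we use are three basic properties of the core, listed in \ref{known}, the elementary properties of Hahn series, and textbook facts on semisimple Lie algebras and groups over a field.

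Several ingredients have precedents. Lemma~\ref{core} and the idea of its proof come from \cite[3.1, 3.2]{CNPY}. Lifting elementary automorphisms over a field of series is the first step in the proof of \cite[Th.~5.2]{CNPY}, for untwisted $L$. Lemma~\ref{max}(a) is the analogue for $K$ of a theorem of Allison \cite[Th.~5.4]{Al} on the fraction field of $R$. Allison also argues with extreme terms, and he uses conjugacy over that field to obtain invariants of $L$. Finally, Proposition~\ref{nopole} adapts a familiar argument about formal differential equations: a higher order pole with non-nilpotent leading coefficient is an irregular singularity, cf.\ \cite[\S11]{Ka}.

\medskip
\textbf{Notation}: Throughout, $k$ is an arbitrary field of characteristic $0$. The component of degree $\gamma$ of an element $x$ is written $x_\gamma$.

\section{Some general facts}

In this section $\Gamma$ is a totally ordered abelian group.

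\subsection{Hahn series}\label{hahn}
For a graded $k$-space $M=\bigoplus_{\gamma\in\Gamma}M_\gamma$, let $\wh M\supset M$ be the space of formal sums $x=\sum_\gamma x_\gamma$, $x_\gamma\in M_\gamma$, whose support $\supp x=\{\gamma : x_\gamma\ne0\}$ is well-ordered. For $x\neq0$ we put $\deg x=\min\supp x$ and call $\lt x=x_{\deg x}$ the \emph{leading term} of $x$.

If $A,B\subset\Gamma$ are well-ordered, then so are $A\cup B$ and $A+B$, and each element of $\Gamma$ is a sum $a+b$ with $a\in A$, $b\in B$ in only finitely many ways \cite{Neu}. Hence a graded algebra or module structure on $M$ extends to $\wh M$. A product of nonzero series $x$ and $y$ has no component in degrees below $\deg x+\deg y$, and its component in that degree is the product of $\lt x$ and $\lt y$.

\subsection{Graded modules}\label{free}
Let $R=\bigoplus_{\xi\in\Xi}kt^\xi$ be the group algebra of a subgroup $\Xi\subset\Gamma$. Comparing lowest and highest terms shows that $R$ is a domain whose units are its nonzero homogeneous elements. The ring $K=\wh R$ is a field \cite{Neu}.

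Every $\Gamma$-graded $R$-module $M$ is free with a homogeneous basis: take the union of $k$-bases of the $M_\gamma$, where $\gamma$ runs over representatives of $\Gamma/\Xi$. Suppose that $M$ is finitely generated, so that this basis $y_1,\dots,y_n$ is finite. Then each $x\in\wh M$ is uniquely of the form $\sum c_iy_i$ with $c_i\in K$; indeed $\supp c_i\subset\supp x-\deg y_i$. Thus
\begin{equation}\label{tensor}
\wh M=K\otimes_RM ,
\end{equation}
and every $R$-basis of $M$, homogeneous or not, is a $K$-basis of $\wh M$.

\subsection{Toral subalgebras}
An abelian subalgebra of a Lie algebra is \emph{toral} if its adjoint action is simultaneously diagonalizable over the base field. An automorphism is \emph{elementary} if it is a product of maps $\exp(\ad x)$ with $\ad x$ nilpotent. The next statement is the Lie algebra form of the Borel-Tits theorem on maximal split tori; see also \cite[Ch.~I]{Se}. We recall how it follows from the usual form.

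\begin{proposition}\label{BT}
Let $\g$ be a finite-dimensional semisimple Lie algebra over a field $K$ of characteristic $0$. Let $\mathfrak s$ be a maximal toral subalgebra and $\mathfrak t$ any toral subalgebra. Then some elementary automorphism of $\g$ maps $\mathfrak t$ into $\mathfrak s$.
\end{proposition}

\begin{proof}
Let $G$ be the adjoint group of $\g$. The weights of a toral subalgebra grade $\g$ by a lattice, and this grading defines a split torus of $G$ whose Lie algebra contains the subalgebra. So $\mathfrak t\subset\Lie T$ and $\mathfrak s=\Lie S$ for maximal split tori $T$ and $S$. By \cite[20.9(ii)]{Bo} there is $g\in G(K)$ with $gTg^{-1}=S$.

Let $P^\pm=Z_G(S)U^\pm$ be opposite parabolic $K$-subgroups with Levi subgroup $Z_G(S)$. Multiplication identifies $Z_G(S)\times U^-\times U^+$ with the dense open subset $\Omega=U^-P^+$ of $G$ \cite[14.21 and \S20]{Bo}. The open set $g^{-1}\Omega$ meets $\Omega$ and is stable under right multiplication by $P^+$, so it meets the affine space $U^-$. Hence $gv=zu^-u^+$ for some $v\in U^-(K)$, $z\in Z_G(S)(K)$ and $u^\pm\in U^\pm(K)$. Now $z^{-1}g=u^-u^+v^{-1}$ maps $\mathfrak t$ into $\mathfrak s$. It is elementary, since the logarithm of a unipotent automorphism is a nilpotent derivation and all derivations of $\g$ are inner.
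\end{proof}

\section{Review: EALAs and their cores}

\subsection{Extended affine Lie algebras}
Let $E$ be a Lie algebra over $k$ with a nondegenerate invariant symmetric bilinear form, and let $H\neq0$ be a finite-dimensional toral subalgebra equal to its own centralizer. Then
\[
E=\textstyle\bigoplus_{\alpha\in H^*}E_\alpha,\qquad E_0=H,
\]
and the form induces one on $H^*$. The \emph{core} $E_c$ is the subalgebra generated by the $E_\alpha$ with $\alpha$ anisotropic. The pair $(E,H)$ is an \emph{EALA} if the following hold:
\begin{itemize}
\item root vectors of anisotropic roots are locally $\ad$-nilpotent;
\item the anisotropic roots do not split into two nonempty orthogonal subsets;
\item the isotropic roots generate a free abelian group of finite rank;
\item $E_c$ contains its centralizer in $E$.
\end{itemize}
As in \cite{CNPY}, anisotropic roots are assumed to exist. Different EALA structures on $E$ may have different forms; the forms will not appear again.

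We write $Z$ for the centre of $E_c$, which by the last axiom is the centralizer of $E_c$ in $E$. We put $L=E_c/Z$. The \emph{centroid} $R$ of $L$ is the algebra of linear endomorphisms of $L$ that commute with $\ad L$.

\subsection{Known properties of the core}\label{known}
The core is an ideal of $E$, and the root space decomposition makes $E_c$ a Lie torus and $L$ a centreless Lie torus \cite[\S4]{Ne}. We need only the following three consequences.
\begin{itemize}
\item[(C1)] $E_c$ is a perfect ideal of $E$.
\end{itemize}
Hence $Z$ is an ideal too, and $E$ acts on $L$ by derivations, written $e\cdot y$. Ideals of $E$ are $H$-stable and therefore graded. In particular $L=\bigoplus_{\alpha\in H^*}L_\alpha$, and $\h:=L_0$ is the image of $H\cap E_c$ in $L$.\footnote{So $L_\alpha$ is a weight space for all of $H$. In the usual notation for Lie tori our $L_0$ is $L^0_0$.}
\begin{itemize}
\item[(C2)] $L$ is not abelian, and its only graded ideals are $0$ and $L$ \cite[Prop.~1.4.1(i)]{ABFP}.
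\item[(C3)] $R=\bigoplus_{\xi\in\Xi}kt^\xi$ is the group algebra of a subgroup $\Xi\subset H^*$, and $t^\xi L_\alpha=L_{\alpha+\xi}$ \cite[Prop.~3.13]{BN}.
\end{itemize}

\subsection{Two observations on $Z$}
If $e\in E$ satisfies $[e,E_c]\subset Z$, then $[e,E_c]=[e,[E_c,E_c]]\subset[Z,E_c]=0$. Thus
\begin{equation}\label{kernel}
Z=\{e\in E : e\cdot L=0\}.
\end{equation}
In particular $L$ has trivial centre. For $z\in H\cap Z$ the map $\ad z$ is diagonalizable and has square zero, so it vanishes. Conversely, the centre $Z(E)$ of $E$ lies in both $H$ and $Z$. Thus
\begin{equation}\label{centre}
H\cap Z=Z(E).
\end{equation}

\section{The completion of an fgc EALA}\label{sec:compl}

From now on $(E,H)$ is an fgc EALA.

\subsection{Notation}
Fix a total order on the additive group $\Gamma=H^*$, for instance a lexicographic order with respect to a $\mathbb Q$-basis. By \ref{hahn} we obtain a Lie algebra $\wh E\supset E$ with ideals $\wh Z\subset\wh E_c$ such that
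\[
[\wh Z,\wh E_c]=0\qquad\text{and}\qquad \wh E_c/\wh Z=\wh L .
\]
We write $u\mapsto\bar u$ for the quotient map, and $a\cdot y$ for the action of $a\in\wh E$ on $y\in\wh L$. By \eqref{tensor}, $\wh L=K\otimes_RL$ is a finite-dimensional Lie algebra over the field $K=\wh R$.

\begin{lemma}\label{ss}
{\rm (a)} The Lie $K$-algebra $\wh L$ is semisimple.

{\rm (b)} Let $0\ne x\in L_\delta$ commute with $\h$. Then there is a homogeneous $y\in L$ such that $(\ad x)^my\ne0$ for all $m\geq0$.
\end{lemma}

\begin{proof}
(a) The leading terms of the elements of a nonzero abelian ideal of $\wh L$ would span a nonzero abelian graded ideal of $L$, contrary to (C2).

(b) By (a) the Killing form $\kappa$ of $\wh L$ is nondegenerate. Computing traces in a homogeneous $R$-basis of $L$ shows that $\kappa(L_\alpha,L_\beta)$ lies in $kt^{\alpha+\beta}$ if $\alpha+\beta\in\Xi$, and is zero otherwise. In the first case $L_\beta=t^{\alpha+\beta}L_{-\alpha}$. So $\kappa$ pairs $L_\alpha$ and $L_{-\alpha}$ nondegenerately for every $\alpha$.

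Choose $x'\in L_{-\delta}$ with $\kappa(x,x')\ne0$. We have $[x,x']\in\h$ and $\kappa(\h,[x,x'])=\kappa([\h,x],x')=0$, whence $[x,x']=0$. If $\ad x$ were nilpotent on $\wh L$, then $\ad x\ad x'$ would be nilpotent and of trace $0$. So $\ad x$ is not nilpotent, and some member of a homogeneous $R$-basis of $L$ serves as $y$.
\end{proof}

\begin{lemma}\label{max}
{\rm (a)} $K\h$ is a maximal toral subalgebra of the Lie $K$-algebra $\wh L$.

{\rm (b)} An element of $K\h$ whose eigenvalues on $\wh L$ all lie in $k$ belongs to $\h$.
\end{lemma}

\begin{proof}
Since $\h$ is finite-dimensional and $L_\xi=t^\xi\h$ for $\xi\in\Xi$, the space $K\h$ consists of all series in $\wh L$ with support in $\Xi$. It is toral, because it is abelian and acts diagonally in a homogeneous $R$-basis of $L$.

(a) Suppose that a toral subalgebra contains $K\h$ properly. Subtracting an element of $K\h$, we find in it an $x\ne0$ whose support avoids $\Xi$. The leading term $\lt x$ commutes with $\h$. Choose $y$ for $\lt x$ as in Lemma~\ref{ss}(b). As $\ad x$ is diagonalizable, $\prod_i(\ad x-c_i)=0$ for suitable $c_i\in K$. Because $\deg x\notin\Xi$, the part of lowest degree of the operator $\ad x-c_i$ is either $\ad(\lt x)$ or the unit $-\lt c_i$ of $R$. So $\prod_i(\ad x-c_i)\,y$ has a component of the form $r\,(\ad\lt x)^my$ with $r\in R^\times$. This component is not zero, a contradiction.

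(b) Write the element as $\sum_\xi t^\xi h_\xi$ with $h_\xi\in\h$. If $h_\xi$ acts on $L_\alpha\ne0$ by the scalar $\lambda_\xi\in k$, then $\sum_\xi\lambda_\xi t^\xi$ is an eigenvalue, so $\lambda_\xi=0$ for $\xi\ne0$. Hence for $\xi\ne0$ the element $h_\xi$ is central in $L$, and therefore zero.
\end{proof}

\section{Invariance of $E_c$ and of $H+E_c$}

Let $(E,H')$ be a second EALA structure on $E$. Its data are marked by a prime.

\begin{lemma}\label{core}
$E_c=E_c'$.
\end{lemma}

\begin{proof}
Put $I=[E'_c,E_c]$, an ideal of $E$ contained in $E_c\cap E'_c$. Its image in $L$ is a graded ideal. If this image were $0$, then $E'_c\subset Z$ by \eqref{kernel}, and $E'_c$ would be abelian, which it is not. So $E_c=I+Z$ by (C2), and $E_c=[E_c,E_c]\subset I\subset E'_c$. This argument does not use the fgc condition, so the other inclusion follows by symmetry.
\end{proof}

The two structures therefore share $Z$, $L$ and $R$. In particular $(E,H')$ is fgc, and our hypotheses are symmetric in $H$ and $H'$. Each $t^\xi$ is a unit of $R$. Applying (C3) and \ref{free} to $H'$, we see that
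\begin{equation}\label{both}
\text{each $t^\xi$ is also homogeneous for the grading defined by $H'$.}
\end{equation}
Unless $H'$ is mentioned, degrees and completions continue to refer to $H$.

\begin{lemma}\label{sum}
$H+E_c=H'+E_c$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $e_\alpha\in E_c$ whenever $e\in H'$ and $0\ne\alpha\in H^*$. Let $\rho$ denote the action of $E$ on $L$. By \eqref{both} we have $[\rho(e),t^\xi]\in kt^\xi$. The part of degree $\alpha+\xi$ of this operator is $[\rho(e_\alpha),t^\xi]$, which must therefore vanish. So $\rho(e_\alpha)$ is an $R$-linear derivation of $L$. By Lemma~\ref{ss}(a) its $K$-linear extension to $\wh L$ is $\ad x$ for some $x\in\wh L$. Comparing degrees gives $\rho(e_\alpha)=\ad x_\alpha\in\rho(E_c)$. Now \eqref{kernel} yields $e_\alpha\in E_c$.
\end{proof}

\section{The conjugacy theorem}

We keep the two structures $(E,H)$ and $(E,H')$. We first construct an automorphism $\varphi$ of $\wh E$, then control the negative terms of $\varphi(H')$, and finally extract from $\varphi$ an automorphism of $E$.

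\begin{proposition}\label{phi}
There is an automorphism $\varphi$ of the Lie $k$-algebra $\wh E$ with the following properties.
\begin{enumerate}[\rm (i)]
\item $\varphi$ fixes $\wh Z$ pointwise, and $\varphi(w)-w\in\wh E_c$ for all $w\in\wh E$.
\item The automorphism $g$ of $\wh L$ induced by $\varphi$ is $K$-linear, and $g(\h')=\h$.
\item The linear map $p\colon H'\to H$, $p(e)=\varphi(e)_0$, is bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
By \ref{free}, $L$ has an $R$-basis of $H'$-weight vectors, and this is a $K$-basis of $\wh L$. So $K\h'$ is toral in $\wh L$, and the elements of $\h'$ have their eigenvalues in $k$. By Proposition~\ref{BT} and Lemma~\ref{max}(a), an elementary automorphism $g$ of $\wh L$ maps $K\h'$ into $K\h$. Lemma~\ref{max}(b) then gives $g(\h')\subset\h$. In particular $\dim\h'\le\dim\h$. The reverse inequality holds by symmetry, so $g(\h')=\h$.

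Write $g=\prod_j\exp(\ad\bar x_j)$ with $x_j\in\wh E_c$ and $(\ad\bar x_j)^m=0$. Then $(\ad x_j)^{m+1}\wh E\subset\wh Z$, so $(\ad x_j)^{m+2}=0$ on $\wh E$. The automorphism $\varphi=\prod_j\exp(\ad x_j)$ satisfies (i) and (ii).

For (iii) consider the filtrations
\[
Z(E)\subset H'\cap E_c\subset H'\qquad\text{and}\qquad Z(E)\subset H\cap E_c\subset H .
\]
By (i) and Lemma~\ref{sum} we have $p(e)\equiv e_0\equiv e \pmod{E_c}$ for $e\in H'$. So $p$ maps $H'\cap E_c$ into $H\cap E_c$ and induces the identity on the top quotients $(H'+E_c)/E_c=(H+E_c)/E_c$. By (i) it is the identity on $Z(E)$. By \eqref{centre} the middle quotients are $\h'$ and $\h$, and there $p$ induces $g$. Hence $p$ is bijective.
\end{proof}

We fix $\varphi$, $g$ and $p$ as above.

\begin{proposition}\label{nopole}
Let $e\in H'$ and write $\varphi(e)=p(e)+u$. Then $u\in\wh E_c$, and $u_\gamma\in Z$ for all $\gamma\le0$.
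\end{proposition}

\begin{proof}
Put $a=\varphi(e)$ and $h=p(e)$. Both are congruent to $e$ modulo $\wh E_c$, so $u\in\wh E_c$. Also $u_0=0$. It remains to rule out that $\bar u\ne0$ with $\delta:=\deg\bar u<0$. Assume that this happens.

Since $e\cdot\h'=0$ and $g(\h')=\h$, we have $a\cdot\h=0$. As $h\cdot\h=0$, the element $\bar u$ commutes with $\h$, and so does $x=\lt\bar u$. Choose $y$ for $x$ as in Lemma~\ref{ss}(b). On $\wh L$ the element $a$ acts as $h+\ad\bar u$, where $h$ preserves degrees. As $\delta<0$, the $m$-th iterate $a^m\cdot y$ has leading term $(\ad x)^my$. Hence the degrees
\begin{equation}\label{down}
\deg(a^m\cdot y)=\deg y+m\delta\qquad(m\ge0)
\end{equation}
form a strictly decreasing sequence.

On the other hand, applying $g$ to an $R$-basis of $L$ made of $H'$-weight vectors gives a $K$-basis $b_1,\dots,b_n$ of $\wh L$ with $a\cdot b_i=\lambda_ib_i$ and $\lambda_i\in k$. Let $\partial$ be the derivation of $K$ that multiplies the component of degree $\xi$ by $\xi(h)$. For $c\in K$ and $b\in\wh L$ we have $h\cdot(cb)=(\partial c)b+c(h\cdot b)$, while $\ad\bar u$ is $K$-linear. Therefore
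\[
a\cdot(cb_i)=(\partial c+\lambda_ic)\,b_i,\qquad\text{and}\qquad\supp(\partial c+\lambda_ic)\subset\supp c .
\]
Write $y=\sum c_ib_i$ with $c_i\in K$. Then for all $m$ the support of $a^m\cdot y$ lies in the one well-ordered set $\bigcup_i(\supp c_i+\supp b_i)$. This contradicts \eqref{down}.
\end{proof}

\begin{theorem}\label{main-res}
Let $(E,H)$ be an fgc EALA over a field $k$ of characteristic $0$, and let $(E,H')$ be another EALA structure on $E$. Then the Lie $k$-algebra $E$ has an automorphism $f$ with $f(H')=H$.
\end{theorem}

\begin{proof}
For $\beta\in H'^*$ put $\beta^*=\beta\circ p^{-1}\in H^*$. The map $\beta\mapsto\beta^*$ is additive and bijective. Define a linear map $f\colon E\to E$ on the root spaces $E'_\beta$ of $H'$ by
\begin{equation}\label{def-f}
f(y)=\varphi(y)_{\beta^*}\qquad(y\in E'_\beta).
\end{equation}
On $E'_0=H'$ this is $p$, so $f(H')=H$. We show in three steps that $f$ is an automorphism.

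\emph{Step 1. The discarded components.} Let $y\in E'_\beta$, $w=\varphi(y)$ and $\alpha=\beta^*$. Given $h\in H$, apply $\varphi$ to the relation $[p^{-1}(h),y]=\alpha(h)y$. With $u$ as in Proposition~\ref{nopole} for $e=p^{-1}(h)$, we get $[h+u,w]=\alpha(h)w$, that is,
\begin{equation}\label{eigen}
(\alpha-\gamma)(h)\,w_\gamma=[u,w]_\gamma=\sum_{\mu+\nu=\gamma}[u_\mu,w_\nu]\qquad(\gamma\in H^*).
\end{equation}
We claim:
\begin{itemize}
\item[(A)] $w_\gamma\in E_c$ for all $\gamma\ne\alpha$.
\item[(B)] If $w\notin\wh Z$, then $\alpha$ is the least degree $\gamma$ with $w_\gamma\notin Z$. In any case $w_\gamma\in Z$ for all $\gamma<\alpha$.
\end{itemize}
The right side of \eqref{eigen} lies in $E_c$ and $h$ is arbitrary, which gives (A). For (B), let $\gamma$ be least with $w_\gamma\notin Z$. In each summand on the right of \eqref{eigen}, either $\mu\le0$ and $u_\mu\in Z$, or $\nu<\gamma$ and $w_\nu\in Z$. So $(\alpha-\gamma)(h)w_\gamma\in Z$ for all $h$, which forces $\gamma=\alpha$.

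\emph{Step 2. $f$ is a homomorphism.} Let $\tilde y\in E'_{\tilde\beta}$ be a second root vector, with corresponding $\tilde w$ and $\tilde\alpha$. Then
\[
f([y,\tilde y])=[w,\tilde w]_{\alpha+\tilde\alpha}=\sum_{\varepsilon\in H^*}[w_{\alpha+\varepsilon},\tilde w_{\tilde\alpha-\varepsilon}] .
\]
If $\varepsilon\ne0$, then both entries of the bracket lie in $E_c$ by (A), and one of them lies in $Z$ by (B). So only the term $\varepsilon=0$ survives, and it equals $[f(y),f(\tilde y)]$.

\emph{Step 3. $f$ is bijective.} The ideals $Z\subset E_c$ are spanned by root vectors of $H'$. We show that $f$ preserves them and is bijective on $E/E_c$, on $Z$ and on $L$.

By (A) and Proposition~\ref{phi}(i) we have $f(y)\equiv w\equiv y\pmod{\wh E_c}$. Since $E\cap\wh E_c=E_c$, the map $f$ preserves $E_c$ and induces the identity on $E/E_c$.

If $y\in Z$, then $w=y$ and $[u,w]=0$. So \eqref{eigen} shows that $y\in E_\alpha$, whence $f(y)=y$. Thus $f$ is the identity on $Z$.

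Let $\bar f$ be the map induced by $f$ on $L$. By (B), for $0\neq x\in L'_\beta$ we have
\[
\bar f(x)=\lt g(x)\in L_{\beta^*}\setminus\{0\}.
\]
Since $\beta\mapsto\beta^*$ is injective, so is $\bar f$, and its image is graded. By \eqref{both}, $t^\xi x$ is again an $H'$-weight vector, so
\[
\bar f(t^\xi x)=\lt\big(t^\xi g(x)\big)=t^\xi\bar f(x).
\]
Thus $\bar f$ is an injective endomorphism of the $R$-module $L$, which is free of finite rank. Its cokernel is therefore a torsion module. The cokernel is also graded, hence free by \ref{free}. So it is zero, and $\bar f$ is bijective.
\end{proof}

\begin{remarks}
(a) Step 3 shows that $f$ is the identity on $Z$ and on $E/E_c$, and is $R$-linear on $L$. So we also recover the refinement in \cite[Rem.~7.7(c)]{CNPY}. The resulting isomorphism between the two root systems is $\beta\mapsto\beta^*$.

(b) As explained at the end of the introduction of \cite{CNP2}, the non-fgc case is known over every field of characteristic $0$, whereas the fgc case required $k$ to be algebraically closed because of the multiloop realization. Together with that work, Theorem~\ref{main-res} gives conjugacy for all EALAs over any field of characteristic $0$.

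(c) Our argument bypasses, and does not reprove, the theorem that every $R$-linear automorphism of $L$ lifts to $E$ \cite[Th.~6.1]{CNPY}. The same holds for the results of \cite{CGP} on general loop reductive group schemes.
\end{remarks}

\end{document}
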